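\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

\title{Reconstructing $\mathfrak{q}(n)$ from its Bratteli Graph}
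\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the tensor supercategories generated by an object $V$ which obeys the Pieri rules of the natural module for the Lie superalgebra $\q(n)$, $n\geq 2$. The rules are imposed only on composition factors, and no semisimplicity, braiding or fiber functor is assumed. Such a category is determined by a complex number $t$ and a sign, both read off from $\End(V^{\otimes 3})$. Both signs occur, and $t$ can be any number other than $2\cos(\pi j/m)$ with $0<j<m$. The centralizer algebras are quotients of Hecke-Clifford algebras, and the only braided example is the category of representations of the supergroup $Q(n)$. Besides deformations at parameters which are not roots of unity, the list contains an exceptional category at $q=\sqrt{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Schur-Weyl duality identifies the centralizer of $GL(V)$ on $V^{\otimes d}$ with a quotient of the group algebra of the symmetric group. Sergeev \cite{Ser} found its analogue for the Type Q Lie superalgebra $\q(n)$, in which the symmetric group is extended by a Clifford algebra and partitions are replaced by strict partitions. Olshanski \cite{Ol} deformed both sides of this duality, and so introduced the Hecke-Clifford algebra.

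These dualities have been extended by placing further modules next to the tensor space. In Type A, one boundary was treated by Arakawa-Suzuki \cite{AS} and two boundaries by Daugherty \cite{Dau}. The Type Q versions are due to Hill-Kujawa-Sussan \cite{HKS} and Zhu \cite{Zhu}. In the two boundary setting, the main tool is the Bratteli graph, which records the effect of tensoring with $V$. Zhu showed that certain modules for the two boundary Hecke-Clifford algebra are determined, up to a choice of scalars, by eigenvalues attached to the paths of this graph. Both the algebra and the eigenvalues in that result are computed from $\q(n)$. This leads to a more basic question: how much is determined by the graph alone?

In Type A the answer is the reconstruction theorem of Kazhdan-Wenzl \cite{KW}. A rigid semisimple monoidal category with the fusion rules of $SL(n)$ is a twist of the representation category of the quantum group. Tuba-Wenzl \cite{TW} proved a similar theorem for braided categories of orthogonal and symplectic type. On the super side, Hai \cite{Hai} showed that the category attached to a Hecke symmetry depends only on its parameter and birank. There a braiding and a fiber functor are part of the data.

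This article proves the reconstruction theorem in Type Q. The category $\Rep Q(n)$ of finite dimensional representations of the supergroup with Lie superalgebra $\q(n)$ is not semisimple, and its deformations are not braided, so neither property can be assumed. In Definition~\ref{def}, we say that a tensor supercategory $\T$ is \emph{of type $\q(n)$} if it is generated by an object $V$ and its dual, and the composition factors of $L(\lambda)\otimes V$, $V\otimes L(\lambda)$ and, for $\lambda_n\geq2$, $L(\lambda)\otimes V^*$ are those prescribed by the Bratteli graph of $\q(n)$. Call $t\in\C$ \emph{admissible} if
\[
t\neq 2\cos(\pi j/m)\qquad\text{for all integers }0<j<m .
\]
In Theorem~\ref{action} we attach to $\T$ a number $t$ and a sign $\eps$. Our main result combines this with Theorems~\ref{unique} and~\ref{exist}.

\begin{theorem}\label{main}
Let $n\geq 2$. The invariants $(t,\eps)$ give a bijection between equivalence classes of tensor supercategories of type $\q(n)$ and pairs consisting of an admissible number and a sign. The category $\Rep Q(n)$ corresponds to $(2,+1)$.
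\end{theorem}

In particular, the theorem applies to every tensor supercategory which is generated by $V$ and has the Grothendieck ring of $\Rep Q(n)$, with the same simple classes, types and duals. The parameter is $t=q^2+q^{-2}$ in Olshanski's notation. Thus every such category comes from his solution of the Yang-Baxter equation, up to a twist by signs.

One step in the proof is a Schur-Weyl duality which uses nothing but the graph. Let $H_d(t)$ be the Hecke-Clifford algebra. We have the following result in Theorem~\ref{centralizer}.

\begin{theorem}
In a tensor supercategory of type $\q(n)$, every $V^{\otimes d}$ is semisimple. There is a surjection $H_d(t)\to\End(V^{\otimes d})$, whose kernel is the sum of the blocks indexed by strict partitions with more than $n$ rows.
\end{theorem}

As a consequence, the shifted Littlewood-Richardson rule follows from the Pieri rules, and the centralizer algebras with any number of polynomial boundaries are determined by $(t,\eps)$; see Corollary~\ref{boundary}. We also obtain a characterization of the classical case in Corollary~\ref{braided}.

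\begin{theorem}
For $n\geq2$, a tensor supercategory of type $\q(n)$ admits a braiding if and only if it is equivalent to $\Rep Q(n)$.
\end{theorem}

The value $t=-2$, that is $q^2=-1$, is admissible. The Hecke algebra is not semisimple at this point, but the Hecke-Clifford algebra containing it is semisimple in every rank (Proposition~\ref{semisimple}). Mori's classification of simple modules \cite{Mori} allows this value. The semisimplicity criteria of Chen-Wan \cite{CW} and Li-Shi \cite{LS} do not cover it, since they use eigenvalues with denominator $q+q^{-1}$.

The plan of finding a Hecke algebra inside the low tensor powers is that of \cite{KW}. The relation we find is the one in Wang's spin Hecke algebra \cite{Wang}, and we use the generic representation theory of Jones-Nazarov \cite{JN}. To pass from the polynomial objects to the whole category, we identify $\T$ with a category of functors on the polynomial objects $L(\lambda)$ with $\lambda_n$ large. This is an asymptotic form of the description of a tensor category by the endofunctors of its regular module \cite[Section~7.12]{EGNO}. Other rigid categories built on Hecke-Clifford algebras have been constructed by Savage \cite{Sav} and Edie-Michell-Snyder \cite{ES}.

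\section{Centralizing Actions}

\subsection{Tensor supercategories of type $\q(n)$}
We work over $\C$ with the monoidal supercategories of Brundan-Ellis \cite{BE}, and suppress associativity constraints. Morphism spaces are $\mathbb{Z}_2$-graded, and
\[
(f\otimes g)(f'\otimes g')=(-1)^{\bar g\,\bar{f'}}ff'\otimes gg' .
\]
A \emph{tensor supercategory} is a monoidal supercategory with $\End(\one)=\C$, which has an object $\pi$ with an odd isomorphism $\pi\to\one$, and whose even morphisms form a tensor category in the sense of \cite{EGNO}. Thus it is locally finite, abelian and rigid. Tensoring with a nonzero object is exact and faithful. We write $Y^*$ for the dual with evaluation $\ev:Y^*\otimes Y\to\one$, so that $\Hom(X\otimes Y,Z)\cong\Hom(X,Z\otimes Y^*)$.

We do not distinguish $X$ from $\pi\otimes X$ when naming simple objects or counting multiplicities. Let $[X]$ be the resulting class in the Grothendieck group, and $[X:L]$ the multiplicity of a simple object $L$. Let $\Cl_k$ be the Clifford superalgebra on $k$ odd generators. A simple object $L$ is of Type M if $\End(L)=\C$, and of Type Q if $\End(L)\cong\Cl_1$.

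For strict partitions, write $\mu\to\lambda$ if $\lambda$ is obtained from $\mu$ by adding a box, and call $\mu$ a \emph{predecessor} of $\lambda$. Let $\ell(\lambda)$ be the number of rows. The edges of the Bratteli graph have the multiplicities
\[
m_{\mu\lambda}=2^{\,1+\lceil \ell(\mu)/2\rceil-\lceil \ell(\lambda)/2\rceil}\qquad(\mu\to\lambda),
\]
and we set $m_{\mu\lambda}=0$ for all other pairs. Fix $n\geq 2$.

\begin{definition}\label{def}
A tensor supercategory $\T$ with an object $V$ is \emph{of type $\q(n)$} if it has pairwise non-isomorphic simple objects $L(\lambda)$, indexed by the strict partitions with $\ell(\lambda)\leq n$, with the following properties. We have $L(\emptyset)=\one$ and $L(1)=V$, the object $L(\lambda)$ is of Type Q exactly when $\ell(\lambda)$ is odd, and
\begin{enumerate}
\item[(Q1)] $[L(\mu)\otimes V]=[V\otimes L(\mu)]=\sum_{\ell(\lambda)\leq n}m_{\mu\lambda}[L(\lambda)]$;
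\item[(Q2)] $[L(\lambda)\otimes V^*]=2\sum_{\mu\to\lambda}[L(\mu)]$ whenever $\lambda_n\geq2$;
\item[(Q3)] every object is a subquotient of a direct sum of tensor products of $V$, $V^*$ and $\pi$.
\end{enumerate}
An \emph{equivalence} of such categories is a monoidal superequivalence which preserves $V$ up to isomorphism.
\end{definition}

The $L(\lambda)$ are not assumed to be all the simple objects. The following lemma will stand in for semisimplicity in this section.

\begin{lemma}\label{divisible}
Suppose $\Cl_k$ acts on an object $X$, and $L$ is simple with $\End(L)\cong\Cl_\delta$, $\delta\in\{0,1\}$. Then $[X:L]$ is divisible by $2^{\lceil (k+\delta)/2\rceil-\delta}$.
\end{lemma}

\begin{proof}
The action preserves the socle filtration, so we may assume $X$ is semisimple. Then $\Hom(L,X)$ has dimension $2^\delta[X:L]$ and is a supermodule for $\Cl_{k+\delta}$. A simple $\Cl_j$-supermodule has dimension $2^{\lceil j/2\rceil}$.
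\end{proof}

\subsection{An action of the Hecke-Clifford algebra}
Let $\T$ be of type $\q(n)$, and put $\ZZ_d=\End(V^{\otimes d})$. Choose an odd $c\in\ZZ_1$ with $c^2=1$, and let $c_i\in\ZZ_d$ be $c$ acting on the $i$-th factor. The elements $c_1,c_2$ generate $\Cl_2\cong\End(\C^{1|1})$, and $[V\otimes V]=2[L(2)]$. Hence $V\otimes V\cong\C^{1|1}\otimes L(2)$ and $\ZZ_2\cong\Cl_2\otimes\Cl_1$. The supercommutant of $c_1,c_2$ in $\ZZ_2$ is therefore generated by an odd element $r$ with $r^2=1$, which is unique up to sign. Put
\[
r'=r\otimes1,\qquad r''=1\otimes r\qquad\text{in }\ZZ_3,
\]
and write $\{x,y\}=xy+yx$.

\begin{theorem}\label{action}
There is a unique pair $(t,\eps)$, with $t$ admissible and $\eps=\pm1$, such that
\begin{equation}\label{cubic}
(r'-\eps r'')\big(\eps\{r',r''\}+2/t\big)=0 .
\end{equation}
\end{theorem}

The relation is unchanged when $r$ is replaced by $-r$, so $(t,\eps)$ is an invariant of $(\T,V)$. We divide the proof into three lemmas. First observe that
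\begin{equation}\label{different}
r''\neq\pm r' .
\end{equation}
Otherwise $r\otimes1\otimes1=1\otimes1\otimes r$ in $\ZZ_4$, whereas these two invertible elements anticommute.

\begin{lemma}\label{three}
The object $V^{\otimes3}$ is semisimple. Let $p\in\ZZ_3$ be the projection onto its $L(2,1)$-isotypic part. There are a sign $\eps$ and a scalar $K$ such that
\[
pr''=\eps\, pr',\qquad \eps\{r',r''\}=K(1-p)+2p .
\]
\end{lemma}

\begin{proof}
By (Q1), $[V^{\otimes3}]=4[L(3)]+4[L(2,1)]$. The elements $c_1,c_2,c_3,r'$ generate $\Cl_4\cong\End(\C^{2|2})$. Hence $V^{\otimes3}\cong\C^{2|2}\otimes W$ and $\ZZ_3\cong\Cl_4\otimes\End(W)$, where $[W]=[L(3)]+[L(2,1)]$. In this copy of $\Cl_4$, the only odd elements of square $1$ which anticommute with $c_1,c_2,c_3$ are $\pm r'$.

If $W$ did not split, each nonzero homogeneous endomorphism of $W$ would be invertible. Then $\End(W)$ would embed in $\End(L(2,1))=\C$, which would give $r''=\pm r'$. So $W$ splits, $p\ZZ_3\cong\Cl_4$ and $(1-p)\ZZ_3\cong\Cl_5$. In the first block, $pr''=\eps pr'$ for some sign $\eps$. In the second, $r'$ and $r''$ lie in the odd part of the supercommutant of $c_1,c_2,c_3$. This supercommutant is isomorphic to $\Cl_2$, so their anticommutator is a scalar.
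\end{proof}

In $\ZZ_d$, set $r_i=\eps^{i-1}\,1^{\otimes(i-1)}\otimes r\otimes1^{\otimes(d-i-1)}$, and let $p_i$ be $p$ acting on the factors $i,i+1,i+2$. The $r_i$ anticommute with all $c_j$, and with $r_j$ for $|i-j|>1$. The idempotent $p_i$ commutes with $r_i$, $r_{i+1}$ and all $c_j$, and
\begin{equation}\label{local}
p_ir_i=p_ir_{i+1},\qquad \{r_i,r_{i+1}\}=K+(2-K)p_i .
\end{equation}

The next lemma uses rigidity. Its first step is a version of an argument of Kang-Kashiwara-Kim-Oh \cite{KKKO}.

\begin{lemma}\label{nonzero}
We have $K\neq0$.
\end{lemma}

\begin{proof}
Let $g=(\ev\otimes1\otimes1)(1\otimes p):V^*\otimes V^{\otimes3}\to V^{\otimes2}$. It is nonzero by adjunction. Since $p$ is central in $\ZZ_3$, the image of $g$ is stable under $\ZZ_2\cong\Cl_3$, so $g$ is an epimorphism by Lemma~\ref{divisible}. Now
\[
(\ev\otimes1^{\otimes3})(1_{V^*}\otimes p_2p_1)=p\circ(g\otimes1_V)\neq0,
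\]
so $p_2p_1\neq0$ in $\ZZ_4$. The mirror argument, with the other dual of $V$, gives $p_1p_2\neq0$.

By (Q1), both $\im p_1$ and $\im p_2$ have class $8[L(3,1)]$. The maps $p_2:\im p_1\to\im p_2$ and $p_1:\im p_2\to\im p_1$ are nonzero, and they commute with the algebra $\Cl_5$ generated by $c_1,\dots,c_4,r_2$. By Lemma~\ref{divisible} their images have length $8$. So both maps are isomorphisms, and $p_1p_2p_1\neq0$. On the other hand, \eqref{local} gives
\[
Kp_1+(2-K)p_1p_2p_1=p_1\{r_2,r_3\}p_1=p_1\{r_1,r_3\}p_1=0 .
\]
Therefore $K\neq0$.
\end{proof}

Put $t=-2/K$. Define $[0]_t=0$, $[1]_t=1$ and $[k+1]_t=t[k]_t-[k-1]_t$. The roots of the polynomial $[m]_t$ are the numbers $2\cos(\pi j/m)$, $0<j<m$. So $t$ is admissible exactly when $[m]_t\neq0$ for all $m\geq1$.

\begin{lemma}\label{admissible}
The number $t$ is admissible.
\end{lemma}

\begin{proof}
Let $I_d\subset\ZZ_d$ be the two-sided ideal generated by the $p_i$. Let $S_d$ be the quotient of $V^{\otimes d}$ by the sum of the images of the homogeneous elements of $I_d$. By (Q1), every composition factor of $\im p_i$ has at least two rows. Hence
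\[
[S_d:L(d)]=[V^{\otimes d}:L(d)]=2^{d-1}.
\]
On $S_d$ we have $\{r_i,r_{i+1}\}=-2/t$. So $r_1,\dots,r_k$ satisfy Clifford relations there, and their Gram matrix is tridiagonal with determinant $(2/t)^k[k+1]_t$.

Suppose $m\geq1$ is minimal with $[m]_t=0$. Then $m\geq3$, since $t\neq0$. Put
\[
x=\sum_{i=1}^{m-1}[i]_t\,r_i\in\ZZ_m .
\]
On $S_m$ this element anticommutes with all $c_j$ and all $r_j$, and $x^2=0$. The elements $c_1,\dots,c_m,r_1,\dots,r_{m-2}$ give an action of $\Cl_{2m-2}$ on $xS_m$. By Lemma~\ref{divisible}, $[xS_m:L(m)]$ is divisible by $2^{m-1}$. It is at most $2^{m-2}$ because $x^2=0$, so it is zero.

It follows that the image of $x$ in $V^{\otimes m}$ has no factor $L(m)$. By (Q1), the image of $x\otimes1$ in $V^{\otimes(m+1)}$ has no factor $L(m+1)$. However, $\{x,r_m\}$ acts on $S_{m+1}$ by the nonzero scalar $-2[m-1]_t/t$. Thus $S_{m+1}=xS_{m+1}+r_mxS_{m+1}$ has no factor $L(m+1)$, a contradiction.
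\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
The three lemmas give a pair $(t,\eps)$ satisfying \eqref{cubic}. Let $(t_1,\eps_1)$ be another. If $\eps_1=-\eps$, multiplying its relation by $p$ gives $t_1=1$, which is not admissible. So $\eps_1=\eps$. Subtracting the two relations and using \eqref{different} gives $t_1=t$.
\end{proof}

\section{Quotients of the Hecke-Clifford algebra}

\subsection{Simple modules at admissible parameters}
For $t\neq0$, let $H_d(t)$ be the superalgebra with odd generators $c_1,\dots,c_d,r_1,\dots,r_{d-1}$ and the following relations. Each generator has square $1$, any two distinct generators anticommute except for the pairs $r_i,r_{i+1}$, and
\begin{equation}\label{spin}
(r_i-r_{i+1})\big(\{r_i,r_{i+1}\}+2/t\big)=0 .
\end{equation}
By Theorem~\ref{action} this algebra acts on $V^{\otimes d}$.

Choose $q\in\C^\times$ with $t=q^2+q^{-2}$, and put $z=q-q^{-1}$. Olshanski's Hecke-Clifford algebra is generated by the Clifford generators $c_i$ and even elements $T_1,\dots,T_{d-1}$, subject to the braid relations and
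\[
T_i^2=zT_i+1,\qquad T_ic_i=c_{i+1}T_i,\qquad T_ic_j=c_jT_i\quad(j\neq i,i+1).
\]
It has dimension $2^dd!$. By \cite[Theorem~3.1]{Wang} it is isomorphic to $H_d(t)$, via
\begin{equation}\label{Wangiso}
\sqrt{-t}\;r_i=R_i:=(c_i-c_{i+1})T_i+zc_{i+1}.
\end{equation}
The proof given there uses only identities over $\mathbb{Z}[\frac12,q^{\pm1}]$, so it applies to our value of $q$. We identify the two algebras.

\begin{prop}\label{semisimple}
If $t$ is admissible, then $H_d(t)$ is semisimple. Its simple supermodules $D^\lambda$ are indexed by the strict partitions of $d$, and $D^\lambda$ is of Type Q exactly when $\ell(\lambda)$ is odd. The module induced from $D^\mu$ to the next rank is $\bigoplus_\lambda (D^\lambda)^{\oplus m_{\mu\lambda}}$.
\end{prop}

This is known when $q^2=1$ \cite{Ser} and when $q$ is not a root of unity \cite{JN,SW}. We deduce it from the generic case by an argument which also covers $q^2=-1$.

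The Jucys-Murphy elements $J_1=1$, $J_{k+1}=(T_k+zc_kc_{k+1})J_kT_k$ commute with one another. They satisfy $J_kc_k=c_kJ_k^{-1}$, and $J_k$ commutes with the other $c_j$. Put
\[
y_k=\tfrac12(J_k+J_k^{-1}),\qquad w_k=\tfrac12(J_k-J_k^{-1})c_k .
\]
The $y_k$ commute with all $c_j$, $w_j$, $y_j$. The $w_k$ anticommute with all $c_j$ and with each other, and $w_k^2=1-y_k^2$. The element $R_k$ commutes with $y_j$ for $j\neq k,k+1$, and
\begin{equation}\label{affine}
R_ky_k-y_{k+1}R_k=z(w_k-w_{k+1});
\end{equation}
see \cite[Sections~4 and~5]{Wang}. Let $\theta_j=[j+1]_t-[j]_t$ for $j\geq0$, and $\theta_{-1}=\theta_0=1$. The following are identities of polynomials in $t$, for $i\geq j\geq 0$:
\begin{gather}
\theta_i^2-\theta_j^2=(t-2)[i-j]_t[i+j+1]_t,\label{distinct}\\
\theta_{i-1}+\theta_{i+1}=t\theta_i,\qquad \theta_{i-1}\theta_{i+1}=\theta_i^2+t-2 .\label{cassini}
\end{gather}

Let $\mathbb{K}$ be the algebraic closure of the field of rational functions in an indeterminate $\mathbf q$. By Jones-Nazarov \cite[Section~6]{JN} (see also \cite{SW}), the Hecke-Clifford algebra over $\mathbb K$ is semisimple, with simple supermodules of the types stated in the proposition. The one indexed by $\lambda$ is a direct sum of subspaces of dimension $2^{d-\lfloor\ell(\lambda)/2\rfloor}$, one for each standard shifted tableau $S$ of shape $\lambda$. On the subspace indexed by $S$, the element $y_k$ acts by $\theta_j$, where $j$ is the content (column minus row) of the box containing $k$.

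\begin{proof}[Proof of Proposition~\ref{semisimple}]
For $t=2$ the algebra is the Sergeev algebra, so assume $t\neq2$. Choose a valuation ring of $\mathbb K$ with residue field $\C$ in which $\mathbf q$ reduces to $q$. Let $D^\lambda$ be the reduction of a lattice in the generic module indexed by $\lambda$. By \eqref{distinct}, the numbers $\theta_0^2,\theta_1^2,\dots$ remain distinct. So the projections onto the joint eigenspaces of the $y_k$ are defined over the valuation ring, and $D^\lambda=\bigoplus_SD_S$ with the same eigenvalues and dimensions as before.

Write $\ell=\ell(\lambda)$. On $D_S$ we have $w_k^2\neq0$ for the $d-\ell$ entries $k$ of positive content. These $w_k$ and $c_1,\dots,c_d$ give an action of $\Cl_{2d-\ell}$ on $D_S$, which is simple by dimension. Hence every submodule of $D^\lambda$ is a sum of spaces $D_S$.

Suppose that exchanging $k$ and $k+1$ in $S$ gives a standard tableau $S'$, and that some submodule contains $D_S$ but not $D_{S'}$. Since $R_k$ commutes with $y_j$ for $j\neq k,k+1$, we have $R_kD_S\subset D_S\oplus D_{S'}$. So $R_k$ preserves $D_S$. Let $i,j$ be the contents of $k,k+1$ in $S$. On $D_S$, equation \eqref{affine} reads $(\theta_i-\theta_j)R_k=z(w_k-w_{k+1})$. Squaring it gives
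\[
-t(\theta_i-\theta_j)^2=(t-2)(2-\theta_i^2-\theta_j^2).
\]
By \eqref{cassini} this says $(\theta_j-\theta_{i-1})(\theta_j-\theta_{i+1})=0$, so $|i-j|\leq1$. But the two boxes can both be added to the same strict partition, so their contents differ by at least $2$. This is a contradiction. All standard tableaux of shape $\lambda$ are connected by such exchanges, and therefore $D^\lambda$ is simple.

The $D^\lambda$ are distinguished by their eigenvalues. If $\ell$ is even, then $D^\lambda$ is of Type M, because $D_S$ is of Type M for $\Cl_{2d-\ell}$. The generic case gives
\[
\sum_{\ell(\lambda)\text{ even}}(\dim D^\lambda)^2+\frac12\sum_{\ell(\lambda)\text{ odd}}(\dim D^\lambda)^2=2^dd! .
\]
It follows that $H_d(t)$ is semisimple, that there are no other simple supermodules, and that those with $\ell$ odd are of Type Q. Finally, the eigenvalues show that the restriction of $D^\lambda$ contains $D^\mu$ with multiplicity $2^{1+\lfloor\ell(\mu)/2\rfloor-\lfloor\ell(\lambda)/2\rfloor}$ for each $\mu\to\lambda$, and nothing else. Frobenius reciprocity gives the induction rule.
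\end{proof}

\subsection{The centralizer algebras}
Let $t$ be admissible. Consider the strict monoidal supercategory generated by an object $X$ and odd morphisms $c\in\End(X)$, $r\in\End(X\otimes X)$, with the relations
\[
c^2=1,\qquad r^2=1,\qquad \{r,c\otimes1\}=\{r,1\otimes c\}=0
\]
and \eqref{cubic}. The endomorphism algebra of $X^{\otimes d}$ is $H_d(t)$. Let $\HH(t,\eps)$ be its completion under parity shifts, direct sums and images of even idempotents. By Proposition~\ref{semisimple} this category is semisimple. Its simple objects $X(\lambda)$ are indexed by all strict partitions, have the same types as the $D^\lambda$, and satisfy
\begin{equation}\label{pieriH}
X(\mu)\otimes X\cong\bigoplus_\lambda X(\lambda)^{\oplus m_{\mu\lambda}} .
\end{equation}
If $\T$ is of type $\q(n)$ with invariants $(t,\eps)$, there is a monoidal superfunctor $\Theta:\HH(t,\eps)\to\T$ which sends $X,c,r$ to $V,c,r$.

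\begin{theorem}\label{centralizer}
The functor $\Theta$ is full. It sends $X(\lambda)$ to $L(\lambda)$ if $\ell(\lambda)\leq n$, and to zero otherwise. In particular $V^{\otimes d}$ is semisimple, and $\ZZ_d$ is the quotient of $H_d(t)$ by the blocks with $\ell(\lambda)>n$.
\end{theorem}

\begin{proof}
For $|\nu|=d$, write $[\Theta X(\nu)]=\sum_\kappa a_{\nu\kappa}[L(\kappa)]$, where $|\kappa|=d$ and $\ell(\kappa)\leq n$. We prove $a_{\nu\kappa}=\delta_{\nu\kappa}$ by induction on $d$. The cases $d\leq2$ are clear. For $d\geq3$, the inductive hypothesis, (Q1) and \eqref{pieriH} give
\begin{equation}\label{system}
\sum_{\nu}m_{\mu\nu}\,a_{\nu\kappa}=m_{\mu\kappa}\qquad\text{for every strict partition $\mu$ of $d-1$.}
\end{equation}
Taking $\mu=(d-1)$ shows that $a_{(d),(d-1,1)}\leq1$. This number is even by Lemma~\ref{divisible}, since $X(d)$ has an odd automorphism and $L(d-1,1)$ is of Type M. Hence
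\begin{equation}\label{parity}
a_{(d),(d-1,1)}=0 .
\end{equation}

Let $d=3$. If $\Theta X(3)=0$, then $H_3(t)$ acts through its other block, which has dimension $16$. Its image is then generated by $c_1,c_2,c_3,r'$, which forces $r''=\pm r'$ and contradicts \eqref{different}. So $\Theta X(3)\neq0$, and the claim follows from \eqref{system} and \eqref{parity}.

Let $d\geq4$. By \eqref{system} it is enough to show that $a_{\nu\kappa}=0$ for $\nu\neq\kappa$. Call a strict partition a \emph{trapezoid} if its parts are consecutive integers. Trapezoids are the strict partitions with only one predecessor, which is obtained by shortening the last row.

Suppose $a_{\nu\kappa}\neq0$ with $\nu\neq\kappa$. By \eqref{system}, every predecessor of $\nu$ is a predecessor of $\kappa$. Distinct partitions have at most one common predecessor, so $\nu$ is a trapezoid. Equation \eqref{system} at its predecessor gives $a_{\kappa\kappa}=0$. Applying \eqref{system} again, we obtain:
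\begin{enumerate}
\item[$(*)$] each predecessor of $\kappa$ is the predecessor of a trapezoid $\nu'\neq\kappa$ with $a_{\nu'\kappa}\neq0$.
\end{enumerate}
Let $\ell=\ell(\kappa)$, and apply $(*)$ to the predecessor $\kappa^-$ obtained by shortening the last row of $\kappa$.

Case 1) $\kappa_\ell\geq2$. Then $\nu'$ is $\kappa^-$ with a new row added, so $\kappa^-=(\ell+1,\dots,2)$. Since $\kappa$ is strict, this forces $\kappa=(3)$, contrary to $d\geq4$.

Case 2) $\kappa_\ell=1$. Then $\nu'=(a,\dots,b+1,b)$ has $\ell-1$ rows, and $\kappa=(a,\dots,b+1,b-1,1)$. The case $\ell=2$ is excluded by \eqref{parity}. If $\ell\geq3$, replacing the part $b+1$ by $b$ gives another predecessor of $\kappa$, which ends in $(b,b-1,1)$. The trapezoid provided by $(*)$ must then end in $(b,b-1,2)$. This forces $b=4$ and $\ell=3$, so $\kappa=(5,3,1)$. But the predecessor $(5,2,1)$ of this partition does not precede any trapezoid.

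Both cases are impossible, which completes the induction. For $\ell(\lambda)\leq n$, the map $\End(X(\lambda))\to\End(L(\lambda))$ is a homomorphism of division superalgebras of equal dimension, so it is bijective. Since $\HH(t,\eps)$ is semisimple, $\Theta$ is full.
\end{proof}

\section{Classifying tensor supercategories of type $\q(n)$}

\subsection{Recovering the category from its polynomial objects}
Let $\PP\subset\T$ be the full subcategory of direct sums of the $L(\lambda)$ and their parity shifts. We call its objects \emph{polynomial}. By Theorem~\ref{centralizer}, $\PP$ is the quotient of $\HH(t,\eps)$ by the objects $X(\lambda)$ with $\ell(\lambda)>n$. So as a monoidal supercategory it depends only on $n$, $t$ and $\eps$. The goal of this subsection is to prove the same for $\T$.

\begin{theorem}\label{unique}
Two tensor supercategories of type $\q(n)$ with the same invariants $(t,\eps)$ are equivalent.
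\end{theorem}

For $N\geq0$, let $\PP_N\subset\PP$ be the full subcategory of objects whose simple summands $L(\lambda)$ all have $\lambda_n\geq N$. By (Q1), it is stable under tensoring with $\PP$ on either side.

\begin{lemma}\label{absorb}
For each object $Y$ of $\T$ there is $k$ such that $\PP_{N+k}\otimes Y\subset\PP_N$ for all $N\geq0$.
\end{lemma}

\begin{proof}
Let $\lambda_n\geq2$ and $\mu\to\lambda$. By adjunction and Theorem~\ref{centralizer},
\[
\dim\Hom(L(\mu),L(\lambda)\otimes V^*)=\dim\Hom(L(\mu)\otimes V,L(\lambda))=2\dim\End(L(\mu)).
\]
So the socle of $L(\lambda)\otimes V^*$ contains each such $L(\mu)$ twice, and by (Q2) it is the whole object. This proves the lemma for $Y=V^*$. It is clear for $V$ and $\pi$. The property passes to tensor products, direct sums and subquotients, so (Q3) finishes the proof.
\end{proof}

In the rest of this subsection all morphisms are even. We define a monoidal category $\GG$ which depends only on $\PP$. An object is an integer $k\geq0$ together with a functor $F:\PP_k\to\PP$ of left $\PP$-module categories, such that $F(\PP_{N+k})\subset\PP_N$ for all $N\geq0$. A morphism $F\to F'$ is a natural transformation of module functors defined on some $\PP_N$. Two morphisms are identified if they agree for $N$ large. The tensor product of $F$ and $F'$ is $F'\circ F$, defined on $\PP_{k+k'}$. By Lemma~\ref{absorb} there is a monoidal functor
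\[
\Phi:\T\to\GG,\qquad Y\mapsto(-\otimes Y).
\]
It preserves cokernels, because $P\otimes-$ is exact for each $P$.

\begin{lemma}\label{ff}
The functor $\Phi$ is fully faithful.
\end{lemma}

\begin{proof}
It is faithful because $P\otimes-$ is faithful for $P\neq0$. Let $\eta_P:P\otimes Y\to P\otimes Y'$ be a natural transformation on $\PP_N$, with $\eta_{M\otimes P}=1_M\otimes\eta_P$ for $M\in\PP$. Fix a nonzero $P\in\PP_N$, and put
\[
g=(\ev\otimes1_{Y'})(1_{P^*}\otimes\eta_P):P^*\otimes P\otimes Y\to Y' .
\]
By Lemma~\ref{absorb}, there is $N'\geq N$ such that $Q\otimes P^*\in\PP$ for all $Q\in\PP_{N'}$. Naturality of $\eta$ with respect to $1_Q\otimes\ev:(Q\otimes P^*)\otimes P\to Q$ gives
\[
\eta_Q\circ(1_Q\otimes\ev\otimes1_Y)=1_Q\otimes g .
\]
Taking $Q\neq0$, we see that $g$ vanishes on the kernel of the epimorphism $\ev\otimes1_Y$. So $g=f\circ(\ev\otimes1_Y)$ for some $f:Y\to Y'$. The same equation now gives $\eta_Q=1_Q\otimes f$ for all $Q\in\PP_{N'}$.
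\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
Let $\T$ and $\T'$ have the same invariants, and identify their polynomial subcategories. We obtain fully faithful monoidal functors $\Phi:\T\to\GG$ and $\Phi':\T'\to\GG$ which agree on $\PP$. We claim that they have the same essential image.

For $Y\in\T$, choose a nonzero $P_0\in\PP$ such that $M_0=P_0\otimes Y$ is polynomial. Evaluation gives an epimorphism $P_0^*\otimes M_0\to Y$. Treating its kernel in the same way, we get an exact sequence
\[
P_1^*\otimes M_1\to P_0^*\otimes M_0\to Y\to0\qquad(P_i,M_i\in\PP).
\]
The object $\Phi(P_i^*)$ is a dual of $\Phi(P_i)=\Phi'(P_i)$ in $\GG$. By uniqueness of duals, it lies in the essential image of $\Phi'$. Since $\Phi'$ is full, $\Phi(Y)$ is the cokernel of a morphism coming from $\T'$. Since $\Phi'$ preserves cokernels, $\Phi(Y)$ lies in its essential image. By symmetry the two images coincide. This gives a monoidal equivalence between the categories of even morphisms of $\T$ and $\T'$, which extends the identity of $\PP$.

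It remains to recover the odd morphisms. By \cite[Section~1]{BE}, a monoidal supercategory with an object $\pi$ as above is determined by its even morphisms, together with $\pi$, the isomorphism $\pi\otimes\pi\to\one$, and the half-braiding $\pi\otimes Y\to Y\otimes\pi$. The first two of these data lie in $\PP$. The two half-braidings differ by a monoidal automorphism of the identity functor, which is trivial on $V$ and $\pi$. It is then trivial on $V^*$, and on all objects by (Q3).
\end{proof}

\subsection{Constructing the categories}

\begin{theorem}\label{exist}
For every admissible $t$ and every sign $\eps$, there is a tensor supercategory $\T(t,\eps)$ of type $\q(n)$ with invariants $(t,\eps)$. We have $\T(2,+1)=\Rep Q(n)$.
\end{theorem}

We start from Olshanski's action on tensor space \cite{Ol}; see also \cite[Sections~2 and~3]{WW} and \cite{Sav}. Let $V_\infty$ have basis $u_a$, $a\in\mathbb{Z}\setminus\{0\}$, where the parity $\bar a$ of $u_a$ is odd for $a<0$. For any $q\neq0$, the Hecke-Clifford algebra acts on $V_\infty^{\otimes d}$ through the operators $cu_a=\sqrt{-1}\,(-1)^{\bar a}u_{-a}$ and
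\begin{equation}\label{Tmatrix}
T(u_a\otimes u_b)=(-1)^{\bar a\bar b}q^{\varphi(a,b)}u_b\otimes u_a+z\,\delta_{a<b}\,u_a\otimes u_b+(-1)^{\bar b}z\,\delta_{-a<b}\,u_{-a}\otimes u_{-b}.
\end{equation}
Here $\varphi(a,b)=(-1)^{\bar b}$ if $a=\pm b$, and $\varphi(a,b)=0$ otherwise.

We call the basis vectors of $V_\infty^{\otimes d}$ \emph{words}. The \emph{weight} $\gamma$ of a word records the number $\gamma_i$ of letters equal to $\pm i$. Each weight space $M_\gamma$ is a submodule. From now on $V\subset V_\infty$ is the span of the $u_a$ with $|a|\leq n$, so $V^{\otimes d}$ is a sum of weight spaces.

Let $t=q^2+q^{-2}$ be admissible, and let $e_\lambda\in H_d(t)$ be a primitive even idempotent in the block of $\lambda$. Put $L(\lambda)=e_\lambda V^{\otimes d}$. Then
\begin{equation}\label{character}
\operatorname{ch}L(\lambda)=2^{\lceil\ell(\lambda)/2\rceil}P_\lambda(x_1,\dots,x_n),
\end{equation}
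where $P_\lambda$ is the Schur P-function. This is proved in \cite{Ser} for $q^2=1$ and in \cite[Section~2]{WW} over $\mathbb K$. The remaining cases follow by reduction. Indeed, the multiplicity of $D^\lambda$ in $M_\gamma$ is determined by the rank of the projection onto a joint eigenspace of the $y_k$, and this projection is defined over the valuation ring. In particular, $L(\lambda)=0$ exactly when $\ell(\lambda)>n$.

We need a Hopf superalgebra in duality with $H_d(t)$ at the given complex value of $q$, including $q^2=-1$. We obtain one from the operators of all larger ranks.

\begin{lemma}\label{hopf}
There is a Hopf superalgebra $\mathbf U$ with bijective antipode, acting on $V$, whose image in $\End_\C(V^{\otimes d})$ is the supercommutant of $H_d(t)$ for every $d$.
\end{lemma}

\begin{proof}
For $t=2$ take $q=1$ and $\mathbf U=U(\q(n))$, by \cite{Ser}. Now assume $z\neq0$. Let $\beta=T_1T_2\cdots T_d$, so that $\beta(h\otimes1)=(1\otimes h)\beta$ for $h\in H_d(t)$. Define operators $A_{ab}$ on $V_\infty^{\otimes d}$ by
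\[
(-1)^{\bar x\bar b}\beta(x\otimes u_b)=\sum_au_a\otimes A_{ab}x .
\]
They supercommute with $H_d(t)$, and they are obtained from the case $d=1$ by the coproduct $\Delta A_{ab}=\sum_eA_{ae}\otimes A_{eb}$. For $d=1$, formula \eqref{Tmatrix} shows that $A_{ab}=0$ for $a>b$, and that $A_{aa}$ is diagonal and invertible. For $a<b$, the operator $A_{ab}$ sends $u_a,u_{-a}$ to nonzero multiples of $u_b,u_{-b}$, and kills the other basis vectors. Put
\[
F_i=A_{i,i+1},\qquad E_i=A_{-i-1,-i},\qquad G=A_{-1,1}\qquad(i\geq1).
\]
Their coproducts have only two terms. So each of them sends a word to a linear combination, with nonzero coefficients, of all the words obtained by changing one letter. The change is $\pm i\mapsto\pm(i+1)$ for $F_i$, the reverse for $E_i$, and $\pm1\mapsto\mp1$ for $G$.

1) We first show that every homomorphism of $H_d(t)$-modules $\phi:M_\gamma\to M_{\gamma'}$ is given by a polynomial in the $E_i$, $F_i$ and $G$. Let $\omega=(1^d)$, and let $w\in M_\omega$ be a word. The operator $F_iE_i$ sends $w$ to a multiple of $w$ plus a nonzero multiple of the word in which the absolute values $i$ and $i+1$ are exchanged. The operator $G$ changes the sign of the letter $\pm1$. Hence $w$ generates $M_\omega$ under $G$ and the $F_iE_i$, $i<d$. It also generates $M_\omega$ under $H_d(t)$: the $c_j$ change signs, and $T_j$ exchanges two adjacent letters, modulo words with the original sequence of absolute values. An endomorphism of $M_\omega$ is determined by its value on $w$, so the claim holds for $\gamma=\gamma'=\omega$.

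Suppose $\gamma_i>0$ and $\gamma_{i+1}=0$, and let $\gamma^+$ be obtained by moving one unit from position $i$ to position $i+1$. A word of weight $\gamma^+$ has only one letter $\pm(i+1)$. Therefore $F_i:M_\gamma\to M_{\gamma^+}$ is injective and $E_i:M_{\gamma^+}\to M_\gamma$ is surjective. Both maps are bijective if $\gamma_i=1$. Such moves take any weight to one with all entries at most $1$, and they take $\omega$ to every weight of the latter kind. So there are monomials in the $E_i,F_i$ which give an injection $f:M_\gamma\to M_\omega$ and a surjection $e:M_\omega\to M_{\gamma'}$. Since $H_d(t)$ is semisimple, $\phi=e\psi f$ for some endomorphism $\psi$ of $M_\omega$. This proves the claim.

2) Let $\mathbf W$ be the free superalgebra on the symbols $A_{ab}$, $a\leq b$, and on one even group-like symbol $g$ for each sequence $(g_1,g_2,\dots)$ in $\C^\times$. It is a pointed superbialgebra. It acts on $V_\infty$, with $gu_a=g_{|a|}u_a$, and its group-like elements act by invertible diagonal matrices.

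Let $\mathbf U$ be the tensor superalgebra on the supercoalgebra $\mathbf W$, with inverses adjoined for the group-like elements of $\mathbf W$. It is a pointed superbialgebra whose group-like elements form a group. Hence it is a Hopf superalgebra with bijective antipode, by the super version of \cite[5.2.10, 5.2.11 and 5.5.1]{Mon}.

Let $\operatorname{pr}:V_\infty\to V$ be the coordinate projection, and let a generator $u\in\mathbf W$ of $\mathbf U$ act on $V$ as $\operatorname{pr}\circ u$. Then $u$ acts on $V^{\otimes d}$ as $\operatorname{pr}^{\otimes d}\circ u$, which supercommutes with $H_d(t)$. Linear combinations of the elements $g$ give the projections onto the weight spaces of $V^{\otimes d}$. By Part 1), $\mathbf U$ acts through the whole supercommutant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Let $\T(t,+1)$ be the full subcategory of $\mathbf U$-supermodules consisting of the subquotients of finite direct sums of tensor products of $V$, $V^*$ and $\pi=\C^{0|1}$. For $t=2$ this is $\Rep Q(n)$, because $V$ is a faithful representation of the connected supergroup $Q(n)$. By Lemma~\ref{hopf} and the double centralizer theorem, $V^{\otimes d}$ is semisimple and $H_d(t)$ surjects onto its endomorphism algebra. Moreover, the $L(\lambda)$ with $\ell(\lambda)\leq n$ are simple, pairwise non-isomorphic, and of the required types.

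Next we check rigidity. By adjunction, $T$ gives a morphism $V^*\otimes V\to V\otimes V^*$. In terms of the dual basis $u^a$, it sends $u^a\otimes x$ to $\sum_b\pm A_{ab}x\otimes u^b$. This map is triangular with invertible diagonal, so it is an isomorphism. Composing its inverse with $\ev$ gives a nonzero morphism $V\otimes V^*\to\one$, and hence an isomorphism $V\to V^{**}$. So $\T(t,+1)$ is closed under both duals, and it is a tensor supercategory satisfying (Q3).

Property (Q1) follows from \eqref{pieriH} and the isomorphism $\beta:L(\lambda)\otimes V\to V\otimes L(\lambda)$. Let $\lambda_n\geq2$. As in Lemma~\ref{absorb}, the module $L(\lambda)\otimes V^*$ contains $\bigoplus_{\mu\to\lambda}L(\mu)^{\oplus2}$. For strict partitions with $n$ rows we have $P_\lambda=s_\rho s_{\lambda-\rho}$ in $n$ variables, where $\rho=(n-1,\dots,1,0)$ \cite[III.8]{Mac}. The Pieri rule for $GL(n)$ then gives
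\[
P_\lambda\cdot\sum_ix_i^{-1}=\sum_{\mu\to\lambda}P_\mu .
\]
By \eqref{character} the two modules have the same dimension, which proves (Q2). The invariants are $(t,+1)$ by \eqref{spin}, \eqref{Wangiso} and Theorem~\ref{action}.

Finally, $\T(t,+1)$ is $\mathbb Z$-graded, with $V$ in degree $1$. The grading is given by the action of $g=(2,2,\dots)$, or of the identity matrix when $t=2$. Define a new tensor product on morphisms by
\[
f\otimes'h=(-1)^{k\bar h}f\otimes h\qquad\text{for $f$ in the component of degree $k$.}
\]
It is associative and satisfies the interchange law. It agrees with the old product on objects and on even morphisms, so the result $\T(t,-1)$ is again of type $\q(n)$. The change fixes $r'$ and negates $r''$, so the invariants are now $(t,-1)$.
\end{proof}

Theorems~\ref{action}, \ref{unique} and~\ref{exist} together prove Theorem~\ref{main}.

\begin{remark}
The verification of (Q1)--(Q3) applies to any Hopf superalgebra with the property in Lemma~\ref{hopf}. For generic $q$, Olshanski's $U_q(\q(n))$ has this property \cite{Ol}. By Theorem~\ref{unique}, $\T(t,+1)$ is then the category of $U_q(\q(n))$-modules generated by $V$ and $V^*$. We have not computed the characters of the non-polynomial simple objects for $t\neq2$, and the classification does not use them.
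\end{remark}

\subsection{Boundaries and braidings}
We now return to the centralizer algebras with boundaries. Let $\overline H_d$ be the quotient of $H_d(t)$ by the blocks with more than $n$ rows.

\begin{cor}\label{boundary}
Let $\T$ be of type $\q(n)$. Tensor products of the objects $L(\lambda)$ are semisimple, and they decompose with the same multiplicities as for $\q(n)$. For strict partitions $\alpha^1,\dots,\alpha^k$ of total size $s$, each with at most $n$ rows,
\[
\End\big(L(\alpha^1)\otimes\cdots\otimes L(\alpha^k)\otimes V^{\otimes d}\big)\cong e\,\overline H_{s+d}\,e,
\]
where $e=e_{\alpha^1}\otimes\cdots\otimes e_{\alpha^k}\otimes1^{\otimes d}$. These isomorphisms are compatible with the inclusions from $d$ to $d+1$.
\end{cor}

\begin{proof}
Semisimplicity and the isomorphisms follow from Theorem~\ref{centralizer}. By Theorem~\ref{main}, the multiplicities can be computed in $\T(t,+1)$. There they are determined by \eqref{character}, and so they are given by Stembridge's rule for products of Schur P-functions \cite{Ste}.
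\end{proof}

When $k=2$, $\alpha^1$ is the staircase and $\alpha^2$ is a single row, these towers have the two boundary Bratteli graph of \cite{Zhu}. For $(t,\eps)=(2,+1)$ they are the centralizer algebras studied there.

A \emph{braiding} on a tensor supercategory consists of even isomorphisms $X\otimes Y\to Y\otimes X$ which satisfy the hexagon axioms and are natural, in the super sense, for morphisms of both parities.

\begin{cor}\label{braided}
A tensor supercategory of type $\q(n)$ admits a braiding if and only if it is equivalent to $\Rep Q(n)$.
\end{cor}

\begin{proof}
The category $\Rep Q(n)$ is symmetric. Conversely, let $\sigma\in\ZZ_2$ be the braiding of $V$ with itself. By naturality, conjugation by $\sigma$ exchanges $c_1$ and $c_2$. The even element $(c_1-c_2)r$ has the same property, and an even element of $\ZZ_2$ commuting with $c_1,c_2$ is a scalar. So $\sigma$ is a multiple of $(c_1-c_2)r$.

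The braiding of $V\otimes V$ with $V$ is therefore a nonzero multiple of $(c_1-c_2)(c_2-c_3)r'r''$. Its naturality with respect to $r$ gives $r'r''r'=r''r'r''$. This is relation \eqref{cubic} for $(t,\eps)=(2,+1)$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
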